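\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\CV}{\mathcal V}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title{Higher Weyl terms in the Steklov spectrum of cuboids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Steklov problem, cuboids, spectral asymptotics, exponential sums.}

\begin{abstract}
Girouard, Lagac\'e, Polterovich and Savo found two asymptotic terms for the Steklov counting function of a cuboid in $\R^d$. We show that their formula begins a longer expansion, whose $k$-th term is an explicit positive multiple of the volume of the facets of codimension $k$. On every cuboid, $k$ terms are valid once $d$ exceeds a cubic polynomial in $k$. On almost every cuboid exactly $\lceil d/2\rceil$ terms are valid, and no cuboid has more. On a residual set of cuboids at most $d/4+3$ terms are valid, so square-root cancellation in the remainder fails in high dimensions. The error in the two-term formula is improved for all $d\ge3$, and its exact order is found for $d\ge6$.
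\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Asymptotics of the Steklov spectrum}
On a bounded Lipschitz domain $\Omega\subset\R^d$, the Steklov problem
\[
\Delta u=0\ \text{ in }\Omega,\qquad \del_nu=\sigma u\ \text{ on }\del\Omega
\]
has discrete spectrum. Let $N(\sigma)$ be the number of eigenvalues below $\sigma$, counted with multiplicity. In this paper $d\ge3$ and $\Omega=\prod_{j=1}^d(-a_j,a_j)$ is the cuboid with parameters $a\in(0,\infty)^d$. We write $\del^k\Omega$ for the union of its facets of codimension $k$. Girouard, Lagac\'e, Polterovich and Savo \cite[Theorem 1.1]{GLPS} proved that
\begin{equation}\label{eq:two}
N(\sigma)=C_1\Vol_{d-1}(\del\Omega)\sigma^{d-1}+C_2\Vol_{d-2}(\del^2\Omega)\sigma^{d-2}+O(\sigma^\eta),
\end{equation}
with $\eta=2/3$ if $d=3$ and $\eta=d-2-\frac1{d-1}$ if $d\ge4$.

They asked whether the smaller facets are visible in the spectral asymptotics, and suggested that the counting function is too coarse to detect them. For the Dirichlet Laplacian on a cube, the multiplicities of the eigenvalues do rule out a third term. The Steklov problem turns out to behave differently.

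\subsection{Main results}
Let $\omega_j$ be the volume of the unit ball in $\R^j$, and let $[u^n]$ extract the coefficient of $u^n$ in a power series. For $1\le k\le d-1$ put
\begin{equation}\label{eq:Ck}
C_k=\frac{2^{1-2k}}{(2\pi)^{d-k}}\,[u^{d-k}]\Bigl(1+2\sum_{j\ge1}\omega_ju^j\Bigr)^k>0,
\end{equation}
and define the Weyl polynomial and the remainder by
\[
W(\sigma)=\sum_{k=1}^{d-1}C_k\Vol_{d-k}(\del^k\Omega)\,\sigma^{d-k},\qquad R(\sigma)=N(\sigma)-W(\sigma).
\]
We say that $\Omega$ obeys the \emph{$k$-term Weyl law} if $R(\sigma)=o(\sigma^{d-k})$. Our first result applies to all cuboids.

\begin{thm}\label{thm:every}
Let $\Omega\subset\R^d$ be any cuboid and let $\eps>0$.
\begin{enumerate}
\item[(i)] If $k\ge3$ and $d>5+(k-1)(k-2)(k-\frac{14}5)$, there is $\delta=\delta(d,k)>0$ such that
\[
N(\sigma)=\sum_{j=1}^kC_j\Vol_{d-j}(\del^j\Omega)\,\sigma^{d-j}+O(\sigma^{d-k-\delta}).
\]
\item[(ii)] Formula \eqref{eq:two} holds with $\eta=\frac{19}{29}+\eps$, $\frac{34}{23}+\eps$, $\frac{11}5+\eps$ for $d=3,4,5$ respectively. For $d\ge6$ it holds with $\eta=d-3$ and with no smaller exponent.
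\end{enumerate}
\end{thm}

Thus every cuboid has three terms for $d\ge6$, four for $d\ge13$, five for $d\ge32$, and at least $(1+o(1))d^{1/3}$ in general. A cuboid which is typical for Lebesgue measure has many more.

\begin{thm}\label{thm:ae}
For each $d\ge5$ there is $\delta>0$ such that, for almost every $a\in(0,\infty)^d$ and all $\eps>0$,
\[
R(\sigma)=O\bigl(\sigma^{\frac{d-1}2-\delta}\bigr)\qquad\text{and}\qquad
\Bigl(\frac1X\int_X^{2X}R(\sigma)^2\,d\sigma\Bigr)^{1/2}=O\bigl(X^{\frac{d-2}2+\eps}\bigr).
\]
\end{thm}

The next theorem shows that the second exponent is optimal. It also disproves the natural guess that $R(\sigma)=O(\sigma^{(d-2)/2+\eps})$ on every cuboid.

\begin{thm}\label{thm:lower}
\leavevmode
\begin{enumerate}
\item[(i)] For every cuboid there is $c>0$ such that $\frac1X\int_X^{2X}|R(\sigma)|\,d\sigma\ge cX^{(d-2)/2}$ for all large $X$. This remains true if $W$ is replaced by any other polynomial.
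\item[(ii)] If $d\ge9$, then for all $a$ in a dense $G_\delta$ subset of $(0,\infty)^d$,
\[
\limsup_{\sigma\to\infty}\frac{\log|R(\sigma)|}{\log\sigma}\ge\frac{3d}4-3 .
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:exact}
For every $d\ge3$, almost every cuboid in $\R^d$ obeys the $\lceil d/2\rceil$-term Weyl law, and no cuboid obeys a longer one. For $d\ge13$ the words ``almost every'' cannot be replaced by ``every''.
\end{cor}

\begin{proof}
If $k=\lceil d/2\rceil$, then $d-k\ge\frac{d-1}2$ and $d-k-1\le\frac{d-2}2$. Apply Theorem \ref{thm:ae} (or \eqref{eq:two} if $d\le4$) and Theorem \ref{thm:lower}(i). For $d\ge13$ we have $d-k<\frac{3d}4-3$, and Theorem \ref{thm:lower}(ii) applies.
\end{proof}

\begin{rem}
In \cite{GLPS} the constant $C_2$ involves a $(d-2)$-fold integral. Formula \eqref{eq:Ck} evaluates it:
$C_2=\frac12(2\pi)^{2-d}\bigl(\omega_{d-2}+\sum_{j=1}^{d-3}\omega_j\omega_{d-2-j}\bigr)$.
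\end{rem}

\subsection{Outline of the proof}
The number $N(\sigma)$ counts negative sums of one-dimensional Robin eigenvalues. We keep the positive ones exactly, and write $R$ as a Fourier integral of products of sums $\theta(t,\sigma a_j)$, one for each trigonometric factor of an eigenfunction. Each $\theta$ is a Gauss sum whose phase is perturbed by a multiple of $y\arctan y$. The perturbation destroys the peaks that a Gauss sum has at rational frequencies, and the saving is repeated in every factor. This gives Theorem \ref{thm:every}.

When the sides are random, the factors are independent. A second moment bound then reaches the exponent $\frac{d-1}2+\eps$, which just misses the last term in odd dimensions. A fourth moment argument goes below it. Finally, the perturbation differs from a quadratic function only to fourth order at $y=0$. Hence about $\sigma^{3/4}$ terms of each factor can be made to resonate, which gives Theorem \ref{thm:lower}(ii).

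\subsection{Discussion}
Ivrii \cite{Iv} obtained a second Steklov term on manifolds with reentrant edges under a non-periodicity assumption. Second terms have also been studied on spherical cylinders by Bullent \cite{Bu} and on the regular tetrahedron by Park \cite{Pa}. Closest to \cite{GLPS} is the two-term formula of Baur and Larson \cite{BL} for Robin counting functions on cuboids. It rests on a uniform version of Hlawka's lattice point estimate \cite{Hl}, whose strength corresponds to $\eta=d-3+2/d$ in \eqref{eq:two}. We know of no earlier result giving a third term of $N(\sigma)$ on a cuboid.

Several ideas below are borrowed. The passage to the Robin problem is from \cite{GLPS}. Products of theta sums were used for ellipsoids by Jarn\'ik \cite{Ja} and by Bentkus and G\"otze \cite{BG}. The exponent $\frac{d-1}2+\eps$ is the analogue of Jarn\'ik's bound for almost all diagonal ellipsoids. The combination of Poisson summation and positivity in Lemma \ref{lem:four} follows Robert and Sargos \cite{RS}. Lemma \ref{lem:large}(b) is a version of the C\'ordoba--Fefferman argument, and Theorem \ref{thm:lower}(i) is modelled on Landau's lower bound for ellipsoids \cite{La}.

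Three questions remain open. We do not find the best $\eta$ for $d=3,4,5$. For a \emph{fixed} convex body in $\R^2$ or $\R^3$, lattice point exponents below $19/29$ and $34/23$ are known \cite{Hu,Gu}, and we have not tried to adapt those methods. Next, the number of terms valid on all cuboids is only located between about $d^{1/3}$ and $d/4+3$. Finally, we do not know whether $R(\sigma)=O(\sigma^{(d-2)/2+\eps})$ on almost every cuboid.

\subsection*{Plan of the paper}
Section \ref{sec:sep} reduces the problem to exponential sums. Sections \ref{sec:every}, \ref{sec:ae} and \ref{sec:lower} prove Theorems \ref{thm:every}, \ref{thm:ae} and \ref{thm:lower}. Appendix \ref{app:count} contains a counting lemma, and the constants $C_k$ are computed in Appendix \ref{app:const}.

\section{Separation of variables and exponential sums}\label{sec:sep}

Throughout, $X$ is large and $X\le\sigma\le2X$. The lengths $L,L',L_j$ lie in $[X/B,BX]$ for a fixed $B$, and all other parameters are bounded by a fixed power of $X$. Implied constants may depend on $d$, $B$, $\eps$ and the order of a derivative. In upper bounds $\eps>0$ is arbitrarily small and may change from line to line. A quantity is \emph{negligible} if it is $O(X^{-n})$ for every $n$. We often use non-stationary phase: an integral is negligible if, in coordinates where its amplitude has bounded support and derivatives, its phase has gradient $\gg\Lambda\ge X^\eps$ and all derivatives $O(\Lambda)$.

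We also use three derivative tests. Let $f$ be real and smooth on an interval of length at most $H$, where $H\ge1$, with $|f^{(r)}|\asymp\lambda$ there. The sum of $e^{if(m)}$ over the integers of the interval is
\begin{align}
&\ll H\lambda^{1/2}+\lambda^{-1/2}&&(r=2),\label{eq:d2}\\
&\ll H\lambda^{1/6}+H^{3/4}+H^{1/4}\lambda^{-1/4}&&(r=3),\label{eq:d3}\\
&\ll H^{1+\eps}\Bigl(\lambda+H^{-1}+H^{-2}\lambda^{-2/r}\Bigr)^{\frac1{r(r-1)}}&&(r\ge3).\label{eq:dr}
\end{align}
The first two are van der Corput's tests \cite[Theorems 2.2 and 2.6]{GK}, and the third is due to Heath-Brown \cite[Theorem 1]{HB}. Weights of bounded variation may be inserted by partial summation.

\subsection{Separation of variables}
Write $A(x)=\arctan x$. For real $m$, define $x_m=x_m(L)$ and $z_m=z_m(L)$ by
\[
Lx_m-A(x_m)=\frac{\pi m}2,\qquad z_m=x_m^2 .
\]
For a vector $L=(L_1,\dots,L_p)$ put
\begin{align*}
Z_p(L,E)&=\#\Bigl\{m\in\Z^p:\sum_jz_{m_j}(L_j)<E\Bigr\},\\
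V_p(L,E)&=\int_{|x|^2<E}\prod_{j=1}^p\frac2\pi\bigl(L_j-A'(x_j)\bigr)\,dx,
\end{align*}
with $Z_0=V_0=1$ for $E>0$. Below, $I$ runs over the subsets of $\{1,\dots,d\}$, $p=|I|$, $1\le q\le d-p$, $L_I=(\sigma a_j)_{j\in I}$, and
\[
c_{I,q}=2^{q-p}\Bigl(-\frac12\Bigr)^{d-p-q}\binom{d-p}q .
\]

\begin{lem}\label{lem:sep}
For some $\eta_0=O(e^{-X/B})$,
\[
\sum_{I,q}c_{I,q}Z_p(L_I,q-\eta_0)\le N(\sigma)\le\sum_{I,q}c_{I,q}Z_p(L_I,q+\eta_0).
\]
\end{lem}

\begin{proof}
By the variational principle, $N(\sigma)$ is the number of negative eigenvalues of the Laplacian on $\sigma\Omega$ with the condition $\del_nu=u$. Its eigenvalues are sums of those of the intervals $(-L,L)$, $L=\sigma a_j$. Such an interval has two negative eigenvalues $-y^2$, given by $y\tanh Ly=1$ and $y\coth Ly=1$. Both are $-1+O(e^{-L})$. The other eigenvalues $x^2$ satisfy $\tan Lx=x$ or $-\cot Lx=x$, so they are the $z_m(L)$, $m=1,2,\dots$.

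Replace the negative eigenvalues by $-1$, which moves each sum by at most $\eta_0$. The spectral measure of the interval becomes
\begin{equation}\label{eq:measure}
2\delta_{-1}-\tfrac12\delta_0+\tfrac12\sum_{m\in\Z}\delta_{z_m(L)} .
\end{equation}
Expand the convolution of these $d$ measures. The terms without a factor $\delta_{-1}$ describe sums of positive eigenvalues and are discarded. The terms with $q\ge1$ such factors give the stated sums.
\end{proof}

By Lemma \ref{lem:const}, $\sum c_{I,q}V_p(L_I,q)=W(\sigma)+O(1)$. So we have to estimate $Z_p-V_p$ for $1\le p\le d-1$.

\subsection{Poisson summation formula}
Fix an even $w\in C_c^\infty(\R)$ with $0\le w\le1$ and $w(x)=1$ for $x^2\le d+1$. Set
\[
\theta(t,L)=\sum_{m\in\Z}w(x_m)e^{itz_m}.
\]
If $w$ is replaced by a function $w_\rho$ supported in $|x|\ll\rho\ll1$, with $w_\rho^{(n)}\ll\rho^{-n}$, we denote the sum by $\theta_\rho$. We mostly consider $t\asymp T\gg X$, and we always write
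\[
K=T/X,\qquad h=1/L .
\]
With $y=\pi m/(2L)$ we have $x_m=y+hA(x_m)$. Hence
\begin{equation}\label{eq:primal}
z_m=y^2+hg(y^2,h),\qquad g(0,h)=0,\qquad g(y^2,0)=2yA(y),
\end{equation}
where $g$ is smooth for bounded $y$ and small $h$. The vector field $\CV=2t\del_t+L\del_L$ annihilates $ty^2$, so
\begin{equation}\label{eq:scale}
\CV^n\theta_\rho\ll K^nX\qquad(|t|\asymp T).
\end{equation}
Poisson summation gives
\begin{equation}\label{eq:poisson}
\theta_\rho(t,L)=\frac2\pi\sum_{l\in\Z}\int w_\rho(x)\bigl(L-A'(x)\bigr)e^{itx^2-4il(Lx-A(x))}\,dx .
\end{equation}

\begin{lem}\label{lem:dual}
If $t\asymp T$ and $T\rho^2\ge X^\eps$, then up to a negligible error
\[
\theta_\rho=\frac L{\sqrt t}\sum_lb_l(t,L)e^{i\Phi_l},\qquad
\Phi_l=-tv_l+\frac tL\gamma(v_l,h),\qquad v_l=\Bigl(\frac{2lL}t\Bigr)^2 .
\]
Here $\gamma$ is smooth, $\gamma(0,h)=0$ and $\gamma(u^2,0)=2uA(u)$. The amplitude $b_l$ is bounded together with its derivatives under $t\del_t$, $L\del_L$ and $K\rho\,\del_l$. It vanishes unless $|l|\ll K\rho$. If $w_\rho$ is supported in $x\asymp\rho$, it vanishes unless $l\asymp K\rho$. For $w_\rho=w$,
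\[
b_l=\frac2{\sqrt\pi}e^{i\pi/4}w(2lL/t)+O(1/X).
\]
\end{lem}

\begin{proof}
With $u=2lL/t$, the phase in \eqref{eq:poisson} is $t(x^2-2ux+2huA(x))$. After the substitution $x=\rho\tilde x$, $u=\rho\tilde u$ it becomes $t\rho^2(\tilde x^2-2\tilde u\tilde x+O(h|\tilde u|))$, and the error may be differentiated. The terms with $\tilde u$ outside a small neighbourhood of the rescaled support have a negligible sum. We remove them by a smooth cutoff. In the other terms there is one critical point, and it is nondegenerate. The critical value is even in $u$, vanishes at $u=0$, and equals $t(-u^2+2huA(u)+O(h^2))$. Apply stationary phase with parameters \cite[Section 7.7]{Ho}.
\end{proof}

\subsection{Reduction to exponential sums}
Fix an even Schwartz function $\phi\ge0$ of integral one, with $\hat\phi(t)=\int\phi(s)e^{-ist}ds$ supported in $[-1,1]$. For $Y\ge X$ let $Z_p^Y(L,E)=\int Z_p(L,E-s/Y)\phi(s)\,ds$. Let $\chi_0$ be an even cutoff, equal to $1$ near $0$ and supported in $[-c_0,c_0]$, where $c_0$ is small in terms of $d$ and $B$. Put $\kappa(t)=(1-\chi_0(t/X))\hat\phi(t/Y)$ and
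\[
J_p(L,E)=\frac i{2\pi}\int\kappa(t)e^{-itE}\prod_{j=1}^p\theta(t,L_j)\,\frac{dt}t .
\]

\begin{lem}\label{lem:smooth}
For $\frac12\le E\le d+\frac12$ we have $Z_p^Y=V_p+J_p+O(X^p/Y)$.
\end{lem}

\begin{proof}
The weights $w(x_{m_j})$ can be inserted in $Z_p^Y$ at negligible cost. Fourier inversion then expresses $Z_p^Y$ as
\[
\frac12\prod_j\theta(0,L_j)+\frac i{2\pi}\,\mathrm{p.v.}\!\int\hat\phi(t/Y)e^{-itE}\prod_j\theta(t,L_j)\,\frac{dt}t .
\]
Let $\theta^0$ be the term $l=0$ in \eqref{eq:poisson}. The same expression with $\theta^0$ in place of $\theta$ is the smoothing of $V_p$, which is $V_p+O(X^p/Y)$. For $|t|\le c_0X$, the difference $\theta-\theta^0$ and its $t$-derivative are negligible by non-stationary phase. Also $\del_t^n\theta^0\ll X(1+|t|)^{-n-1/2}$, so $J_p$ becomes negligible when $\theta$ is replaced by $\theta^0$.
\end{proof}

Since $Z_p$ increases with $E$, the numbers $Z_p(L,q\pm\eta_0)$ lie between the two values of $Z_p^Y$ at $E=q\pm X^\eps/Y$, up to a negligible error. A dyadic partition in $t$ gives
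\begin{equation}\label{eq:red}
Z_p(L,q\pm\eta_0)-V_p(L,q)\ll1+\frac{X^{p+\eps}}Y+\sum_{E,T}|S_T(L)| .
\end{equation}
Here $E$ takes these two values, $T$ is dyadic with $X\ll T\ll Y$, and
\[
S_T(L)=\frac1T\int\chi(t/T)e^{-itE}\prod_{j=1}^p\theta(t,L_j)\,dt .
\]
The functions $\chi$ lie in a bounded subset of $C_c^\infty(\frac12,2)$. Neither $\chi$ nor $E$ depends on $L$.

\section{Eigenvalue asymptotics on every cuboid}\label{sec:every}

\subsection{Few trigonometric factors}

\begin{lem}\label{lem:few}
We have $S_T\ll T^{(p-1)/2}$. If $p\ge2$, $r\ge3$ and $T\ge K^{r/2}$, then also
\[
S_T\ll T^{\frac{p-1}2+\eps}\bigl(K^{-1}+TK^{-r}\bigr)^{\frac1{r(r-1)}} .
\]
\end{lem}

\begin{proof}
Insert Lemma \ref{lem:dual} in each factor, and put $t=Ts$, $\xi=l/K\in\R^p$ and $\|\xi\|^2=\sum(\xi_jL_j/X)^2$. The phase is $-T(Es+4\|\xi\|^2/s+O(1/X))$, with a smooth error. It has no critical point in $s$ if $\xi$ is small, and otherwise its second derivative is $\asymp T$ in modulus. By stationary phase, up to a negligible error,
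\[
S_T=(X/K)^{p/2}T^{-1/2}\sum_{l\in\Z^p}b(l/K)e^{iT\Psi(l/K)},\qquad\Psi(\xi)=-4\sqrt E\,\|\xi\|+O(1/X),
\]
where $b$ is bounded in $C_c^\infty(\R^p\setminus\{0\})$. The first estimate follows.

For $p\ge2$, the $r$-th differential of $\|\xi\|$ vanishes at no $\xi\ne0$. Otherwise, by symmetry and homogeneity, the norm would be a polynomial. By compactness, the support of $b$ is covered by boundedly many balls, on each of which $|\del_e^r\Psi|\asymp1$ for some bounded $e\in\Z^p$. Take a partition of unity, and apply \eqref{eq:dr} with $H\asymp K$ and $\lambda=TK^{-r}$ along the $O(K^{p-1})$ progressions with difference $e$.
\end{proof}

\subsection{Many trigonometric factors}

\begin{lem}\label{lem:sup}
Let $t\asymp T$. If $K\ll X^{3/2}$, then $\theta\ll X^{3/4+\eps}$. If $r\ge3$, $0\le\delta\le1$ and $K\ll X^{r-1+\delta}$, then $\theta\ll X^{1-\frac{1-\delta}{r(r-1)}+\eps}$.
\end{lem}

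\begin{proof}
The second derivative of $2yA(y)$ is $4(1+y^2)^{-2}$. Its $r$-th derivative is therefore a polynomial of degree at most $r-2$ divided by $(1+y^2)^r$. By Rolle's theorem it has $r-2$ distinct real zeros, which must be simple. On a bounded interval, simplicity persists for $g(y^2,h)$ and $\gamma(y^2,h)$ when $h$ is small.

The sum defining $\theta$ has length $O(H)$ with $H=X$, and the sum in Lemma \ref{lem:dual} has length $O(H)$ with $H=K$. In both, the phase is a quadratic polynomial plus $t/L\asymp K$ times one of these two functions. Decompose dyadically by the distance to the zeros. Apart from $O(1)$ terms we get $O(\log X)$ intervals, of length $O(\nu H)$ with $1/H\le\nu\ll1$, on which the $r$-th derivative of the phase has size $\nu KH^{-r}$. The bounds \eqref{eq:d3} and \eqref{eq:dr} are largest for $\nu\asymp1$.

By \eqref{eq:d3}, the sums are $\ll X^\eps(H^{1/2}K^{1/6}+H^{3/4}+HK^{-1/4})$. For $K\le X$ we take $H=K$ and get $\theta\ll X^\eps(X/K)^{1/2}K^{3/4}\le X^{3/4+\eps}$. For $K\ge X$ we take $H=X$ and get $\theta\ll X^\eps(X^{3/4}+X^{1/2}K^{1/6})$. This proves the first claim and the case $r=3$. For $r\ge4$ we may assume by induction that $K\ge X^{r-2}\ge X^{r/2}$. Then \eqref{eq:dr} with $H=X$ gives the result.
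\end{proof}

\begin{lem}\label{lem:four}
For $T\gg X$ we have $\frac1T\int_{t\asymp T}|\theta(t,L)|^4dt\ll X^{11/5+\eps}$.
\end{lem}

\begin{proof}
First let $T\ll T_1=X^{9/5}$. In the variable $\tau=4L^2/t\asymp X/K$ we have
\[
\Phi_l=-\tau l^2+K\Psi(\tau K/X,\,l/K)
\]
with $\Psi$ bounded in $C^\infty$. Cut the range of $\tau$ smoothly into pieces of length $\asymp\ell=XK^{-3/2}$. On each piece the nonlinear part of $\Phi_l$ is bounded, with its derivatives under $\ell\del_\tau$, and joins the amplitude. The linear part has slope $-F(l)$, where $F(l)=l^2+(K^2/X)f(l/K)$ and $f$ is bounded in $C^2$. When $|\theta|^4$ is expanded, only quadruples with
\[
|F(l_1)+F(l_2)-F(l_3)-F(l_4)|\le X^\eps/\ell
\]
contribute. By Lemma \ref{lem:count}, the mean of $|\theta|^4$ is
\[
\ll X^\eps(X/K)^2K^2\bigl(K^{1/4}+K^{3/2}/X\bigr)\ll X^{11/5+\eps}.
\]

For $|t|\le c_0X$ we have $\theta\ll X(1+|t|)^{-1/2}$. Altogether $\int_{-T_1}^{T_1}|\theta|^4\ll T_1X^{11/5+\eps}$. Now $|\theta|^4$ is an exponential sum with nonnegative coefficients, and $(1-|s|)_+$ has nonnegative Fourier transform. Hence $\int|\theta|^4(1-|t-t_1|/T_1)_+\,dt$ is largest at $t_1=0$. This gives the bound for $T\ge T_1$.
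\end{proof}

\subsection{Proof of Theorem \ref{thm:every}}
For (i), take $Y=X^{k-1+\delta}$ in \eqref{eq:red}, with $\delta$ small. Put $\beta=\frac14$ if $k=3$ and $\beta=\frac{1-\delta}{(k-1)(k-2)}$ if $k\ge4$. H\"older's inequality and Lemmas \ref{lem:sup} and \ref{lem:four} give, for all $p\le d-1$,
\[
S_T\ll X^{\frac{11}5+(d-5)(1-\beta)+\eps}=X^{d-\frac{14}5-(d-5)\beta+\eps}.
\]
The hypothesis implies $(d-5)\beta>k-\frac{14}5$ for small $\delta$; when $k=3$ this is because $d\ge6$. Also $X^p/Y\le X^{d-k-\delta}$. This proves (i).

For $d\ge6$, part (ii) follows from (i) with $k=3$, since $C_3>0$. For $d=5$ take $Y=X^{9/5}$ and use Lemma \ref{lem:four}. For $p\le3$ we use Lemma \ref{lem:few}. If $p=1$, the choice $Y=X$ bounds \eqref{eq:red} by $X^\eps$. If $p=2$ and $r=5$, then
\[
S_T\ll X^\eps\bigl(X^{1/2}K^{9/20}+X^{11/20}K^{3/10}\bigr),
\]
and $Y=X^{39/29}$ gives $X^{19/29+\eps}$. If $p=3$ and $r=4$, then
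\[
S_T\ll X^\eps\bigl(XK^{11/12}+X^{13/12}K^{3/4}\bigr),
\]
and $Y=X^{35/23}$ gives $X^{34/23+\eps}$. \qed

\section{Eigenvalue asymptotics on almost every cuboid}\label{sec:ae}

Theorem \ref{thm:ae} will follow from the next proposition.

\begin{prop}\label{prop:ae}
Let $p\ge4$ and let $\mathcal A\subset(0,\infty)^p$ be compact. There is $\delta=\delta(p)>0$ such that, for $X\ll T\ll X^d$,
\[
\sup_{X\le\sigma\le2X}\int_{\mathcal A}|S_T(\sigma a)|^2da\ll X^{p-1+\eps},\qquad
\int_{\mathcal A}\sup_{X\le\sigma\le2X}|S_T(\sigma a)|^2da\ll X^{p-\delta}.
\]
\end{prop}

Let $\E$ denote the average over independent lengths with density $X^{-1}\psi(L/X)$, where $\psi\in C_c^\infty(0,\infty)$ is a probability density. We choose $\psi$ positive on so large an interval that $\int_{\mathcal A}|f(\sigma a)|\,da\ll\E|f|$.

Fix $c>0$ and assume for now that $K\ge X^c$. Decompose $w$ into a function supported in $|x|\ll X^{-1/2}$ and functions $w_\rho(\pm x)$, where $w_\rho$ is supported in $x\asymp\rho$ and $\rho$ is dyadic with $X^{-1/2}\le\rho\ll1$. This splits $\theta$ into one \emph{inner piece} and $O(\log X)$ \emph{outer pieces} $\theta_\rho$, of size $\rho$. Lemma \ref{lem:dual} applies to all of them. It shows that outer pieces are negligible unless $\rho\gg\rho_*=\max(X^{-1/2},1/K)$, and we discard the negligible ones. We assign the size $\rho_*$ to the inner piece. For a piece of size $\rho$ and $t,t'\asymp T$, put
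\[
\CC(t,t')=\E\,\theta_\rho(t,L)\overline{\theta_\rho(t',L)}.
\]

\subsection{Second moments}

\begin{lem}\label{lem:second}
Every piece satisfies $\CC\ll X^{1+\eps}\rho$. Every outer piece satisfies $\iint_{t,t'\asymp T}|\CC|^2\ll X^{2+\eps}T\rho^{-3}$.
\end{lem}

\begin{proof}
For the first bound we may take $t=t'$. We have
\[
\Phi_l-\Phi_{l'}=-4(l^2-l'^2)L^2t^{-1}(1+O(h)),
\]
with a smooth error. So only pairs with $|l^2-l'^2|\le X^\eps K/X$ survive the average over $L$. There are $O(K\rho)$ pairs with $l=\pm l'$ and, by the divisor bound, $O(X^{2\eps}K/X)$ others. Each contributes $O(X/K)$.

For the second bound, keep in \eqref{eq:poisson} only a fixed range $l\asymp K\rho$; the rest is negligible. Then $\CC=\iint e^{i(tx^2-t'x'^2)}D(x,x')\,dx\,dx'$ with
\[
D=X^2w_\rho(x)w_\rho(x')\sum_{l,l'}e^{4i(lA(x)-l'A(x'))}\,\Upsilon\bigl(X(lx-l'x'),x,x'\bigr),
\]
where $\Upsilon$ is smooth, and Schwartz in its first variable, uniformly in $X$. Apply Plancherel's theorem in the variables $x^2,x'^2$ and put $x'=sx$. We get
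\[
\iint|\CC|^2\ll\iint|D(x,sx)|^2\,\frac{dx}x\,ds .
\]
Expand the square, with indices $l,l'$ and $l+j,l'+j'$. Only terms with
\[
|l-l's|,\ |j-j's|\le X^\eps/(X\rho)
\]
matter. In particular $j'$ determines $j$. Up to sign and a bounded smooth term, the phase is $4j'(sA(x)-A(sx))$, and
\[
x\del_x\bigl(sA(x)-A(sx)\bigr)=\frac{s(s^2-1)x^3}{(1+x^2)(1+s^2x^2)} .
\]
Thus the $x$-integral is negligible unless $|j'||s-1|\rho^3\le X^\eps$. For given $l,l'$, the variable $s$ lies in an interval of length $O(X^\eps/(XK\rho^2))$, on which $|s-1|\gg|l-l'|/(K\rho)$. As also $|j'|\ll K\rho$, there are $O(X^\eps K\rho^{-2}/(1+|l-l'|))$ values of $j'$. Summing over $l,l'$ gives
\[
\iint|\CC|^2\ll X^{4+\eps}\cdot\frac1{XK\rho^2}\cdot K\rho\cdot K\rho^{-2}=X^{2+\eps}T\rho^{-3}.\qedhere
\]
\end{proof}

\subsection{Pieces of large size}
Let $\alpha>0$ be small in terms of $c$ and $p$. We write $f\lessapprox g$ if $f\ll X^{C\alpha}g$, with $C$ depending only on $p$. Fix a nonnegative $\chi_1\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac12,2]$, and put
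\[
G(L,L',s)=\frac1T\int\chi_1(t/T)\,\theta_\rho(t,L)\overline{\theta_\rho(t,L')}\,e^{-its}\,dt .
\]

\begin{lem}\label{lem:large}
An outer piece of size $\rho\ge X^{-\alpha}$ has the following properties.
\begin{enumerate}
\item[(a)] Either $|t-t'|\lessapprox1$ or $\CC(t,t')\lessapprox XK^{-1/2}$.
\item[(b)] $\int_{t\asymp T}\E|\theta_\rho(t,L)|^4dt\lessapprox X^2T$.
\item[(c)] $G(L,L',s)\lessapprox X\bigl(K^{-1}+(1+T|s|)^{-1/6}\bigr)$ for $|s|\le1/K$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Expand $\CC$ as a sum over $m,m'\asymp X\rho$ of integrals with phase $\Psi=tz_m-t'z_{m'}$. Put $j=m'-m$, $\xi=(\pi m/2L)^2$, $\xi'=(\pi m'/2L)^2$ and $P=t\xi-t'\xi'$. For any function $f$,
\begin{equation}\label{eq:split}
t\xi f(\xi)-t'\xi'f(\xi')=Pf(\xi')+t\xi\bigl(f(\xi)-f(\xi')\bigr).
\end{equation}
With \eqref{eq:primal} this gives $\Psi=P(1+O(h))+O(K|j|/X)$, with smooth errors. Since $P$ is proportional to $L^{-2}$, the integral is negligible unless
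\begin{equation}\label{eq:P}
|P|\ll X^\eps+K|j|/X .
\end{equation}
In the variable $\tau=X^2/L^2$ we have $4\tau^2\del_\tau^2=L\del_L(L\del_L+2)$, and \eqref{eq:primal} gives
\[
4\tau^2\del_\tau^2z_m=h\xi\Bigl(\frac{2(3+\xi)}{(1+\xi)^2}+O(h)\Bigr).
\]
The function in parentheses has strictly negative $\xi$-derivative. By \eqref{eq:split} and \eqref{eq:P}, $|\del_\tau^2\Psi|\gg K\rho^3|j|/X$ whenever the right side is at least $1$. By van der Corput's lemma the integral is $O((1+K\rho^3|j|/X)^{-1/2})$.

Let $\beta=\sqrt{t/t'}-1$. Condition \eqref{eq:P} says that
\[
|j-\beta m|\ll X^\eps/(K\rho)+|j|/(X\rho).
\]
If $j=0$ occurs, then $|t-t'|\lessapprox1$. Otherwise $|j|\asymp|\beta|X\rho$, and each $j$ allows $\lessapprox1+(K|\beta|)^{-1}$ values of $m$. Hence
\[
\CC\lessapprox X|\beta|\bigl(1+(K|\beta|)^{-1}\bigr)(1+K|\beta|)^{-1/2}\ll XK^{-1/2}.
\]

(b) Use Lemma \ref{lem:dual} and expand, with phase $\Psi=\Phi_{l_1}+\Phi_{l_2}-\Phi_{l_3}-\Phi_{l_4}$. Write $v_i$ for $v_{l_i}$, and put $P=v_1+v_2-v_3-v_4$ and $\Delta=(v_1-v_3)(v_1-v_4)$. For smooth $f$,
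\begin{multline*}
f(v_1)+f(v_2)-f(v_3)-f(v_4)\\
=\Delta\int_0^1\!\!\int_0^1f''\bigl(v_1+s(v_3-v_1)+s'(v_4-v_1)\bigr)\,ds\,ds'+O(|P|).
\end{multline*}
So all derivatives of $\Psi$ in $(\log t,\log L)$ are $O(\Lambda)$, where $\Lambda=T|P|+K|\Delta|$. If $T|P|$ exceeds a large multiple of $K|\Delta|$, then $|t\del_t\Psi|\gg\Lambda$. Otherwise $|P|\ll|\Delta|/X$, and we use
\[
\CV\Phi_l=\frac tL\Bigl(-\frac{2v_l}{1+v_l}+O(h)\Bigr).
\]
The function in parentheses has positive second derivative in $v_l$, so $|\CV\Psi|\gg K|\Delta|\gg\Lambda$. Thus only quadruples with $\Lambda\ll X^\eps$ contribute. For these, $|l_1-l_3||l_1-l_4|\lessapprox K$, and $l_2$ is determined up to $O(1)$ by the other indices. There are $\lessapprox K^2$ of them, each contributing $O(T(X/K)^2)$.

(c) Up to a negligible error, $|G|$ is bounded by a multiple of the number of $m,m'\asymp X\rho$ with $|z_m(L)-z_{m'}(L')-s|\le X^\eps/T$. Define $f$ by $z_{f(m)}(L')=z_m(L)-s$. We must count the $m$ for which $f(m)$ is within $\eta$ of an integer, where $\eta\lessapprox1/K$. We may assume $T|s|\ge1$.

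On an interval of length $O(X)$ where $|f''|\asymp\lambda$, this count is
\begin{equation}\label{eq:near}
\ll X\eta+X^2\lambda+X^{1/2}+(\eta/\lambda)^{1/2}.
\end{equation}
Indeed, enlarge $\eta$ to $\eta'=\eta+X\lambda$, which we may assume small. The Fej\'er kernel of order $\asymp1/\eta'$ and \eqref{eq:d2} give the bound $X\eta'+X(\lambda/\eta')^{1/2}+(\eta'/\lambda)^{1/2}$.

Put $z=z_m(L)$ and $z'=z-s$. Then
\[
f'=\Bigl(\frac z{z'}\Bigr)^{1/2}\frac{L'-(1+z')^{-1}}{L-(1+z)^{-1}}\asymp1 .
\]
Logarithmic differentiation gives $|f''|\asymp\rho X^{-1}|r(z)|$, where
\[
r(z)=\frac1{(1+z')(L'(1+z')-1)}-\frac1{(1+z)(L(1+z)-1)}-\frac s{2zz'} .
\]
Multiplying $r$ by $zz'(1+z)(1+z')(1+z-1/L)(1+z'-1/L')$ produces a polynomial $Q(z)$ of degree at most four with $|Q(0)|\asymp|s|$. Hence $|r|\gg\nu^4|s|$ at distance at least $\nu\le1$ from the zeros of $Q$. Apart from $\lessapprox X\nu+1$ integers, the range of $m$ therefore splits into $O(\log X)$ intervals on which $|f''|\asymp\lambda$, with
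\[
\nu^4|s|/X\lessapprox\lambda\lessapprox X^{-2}+T^{-1}.
\]
By \eqref{eq:near}, $G\lessapprox X\nu+X/K+X^{1/2}+X\nu^{-2}(T|s|)^{-1/2}$. Take $\nu=(T|s|)^{-1/6}$ and recall that $T|s|\le X$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ae}}
We first record an elementary fact. If $f^{(n)}\ll X^C\ell^{-n}$ for all $n$ on an interval $J$ of length $\gg\ell$, then for $r\ge1$
\begin{equation}\label{eq:bern}
\sup_J|f|^r\ll X^\eps\ell^{-1}\int_J|f|^r+1 .
\end{equation}
This holds because, on a subinterval of length $X^{-\eps}\ell$, the function $f$ is within $O(1)$ of a polynomial of bounded degree.

If $K\le X^c$, Lemma \ref{lem:few} gives $|S_T|^2\ll X^{(1+c)(p-1)}$. This suffices if we take $c$ small for the first estimate and $c=1/p$ for the second.

Let $K\ge X^c$. Split $S_T$ into $O(\log^pX)$ integrals $S$ by choosing a piece in each factor. List the outer pieces first, by decreasing size, and call the sizes $\rho_1,\dots,\rho_p$. Each $S$ is a sum over $m\in\Z^p$ of bounded weights times $\hat\chi(T(E-\sum z_{m_j}))$, so it is negligible unless $\rho_1\asymp1$. If only the first piece is outer, the sum over $m_1$ is $O(1)$, because the $z_{m_1}$ are $\gg1/X$ apart. Then $S\ll X^{(p-1)/2}$, which suffices.

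Otherwise, independence, the Cauchy--Schwarz inequality and Lemma \ref{lem:second} give
\begin{equation}\label{eq:L2}
\E|S|^2\ll\frac1{T^2}\iint\prod_j|\CC_j|\ll\frac{X^{p+\eps}}T\,\rho_2^{-3/2}\rho_3\cdots\rho_p\ll\frac{X^{p+\eps}}T\,\rho_p^{1/2}.
\end{equation}
The last step uses $p\ge4$. This proves the first estimate.

For the second, apply \eqref{eq:bern} in $\sigma$ with $\ell=X/T$:
\begin{equation}\label{eq:max}
\int_{\mathcal A}\sup_\sigma|S(\sigma a)|^rda\ll X^\eps T\,\E|S|^r+1 .
\end{equation}
This remains true if a bounded function of $t$ is inserted in $S$. By \eqref{eq:L2} we are done if $\rho_p\ll X^{-\alpha}$. So we may assume that Lemma \ref{lem:large} applies to all $p$ pieces, which we call $\theta_j$. For $\mathbf t=(t_1,\dots,t_4)$ put
\[
M_j(\mathbf t)=\E\,\theta_j(t_1,L)\theta_j(t_2,L)\overline{\theta_j(t_3,L)\theta_j(t_4,L)},\qquad\mathcal D=\sum_it_i\del_{t_i}.
\]
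By \eqref{eq:scale} and integration by parts in $L$,
\begin{equation}\label{eq:DM}
\mathcal D^nM_j\ll K^nX^4 .
\end{equation}

Let $\delta_1=1/(2p^2)$. Take a smooth partition of unity in $t$ subordinate to intervals of length $X$. Call an interval \emph{bad} if $\E|\theta_j(t,L)|^4>X^{2+\delta_1}$ somewhere on it for some $j$, and \emph{good} otherwise. Write $S=S^{\rm bad}+S^{\rm good}$ accordingly.

\subsubsection*{Bad intervals}
By \eqref{eq:DM}, we can apply \eqref{eq:bern} to $M_j(t,t,t,t)$ with $\ell=X$ and $r=1$. Lemma \ref{lem:large}(b) then shows that the union $\mathcal B$ of the bad intervals has measure $\lessapprox TX^{-\delta_1}$. By Lemmas \ref{lem:second} and \ref{lem:large}(a),
\[
\E|S^{\rm bad}|^2\ll\frac1{T^2}\sum_j\iint_{\mathcal B\times\mathcal B}|\CC_j|^p\lessapprox\frac{X^p}{T^2}\bigl(|\mathcal B|+TK^{-1/2}\bigr)\lessapprox\frac{X^{p-\delta_1}}T .
\]

\subsubsection*{Good intervals}
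Put $\tau=t_1+t_2-t_3-t_4$. We have
\[
\E|S^{\rm good}|^4=T^{-4}\int b(\mathbf t)e^{-iE\tau}\prod_jM_j(\mathbf t)\,d\mathbf t,
\]
where $\mathcal D^nb\ll K^n$. By H\"older's inequality, $|M_j|\le X^{2+\delta_1}$ on the support of $b$. Since $\mathcal D\tau=\tau$, integration by parts with \eqref{eq:DM} restricts the integral to $|\tau|\le K'=KX^\eps$, up to a negligible error.

Choose an even Schwartz function $\varphi\ge0$ with $\varphi\ge1$ on $[-1,1]$ and $\hat\varphi$ supported in $[-1,1]$. The restricted integral is at most a multiple of $X^{(p-2)(2+\delta_1)}\max_jU_j$, where
\begin{align*}
U_j&=T^{-4}\int\varphi(\tau/K')\,|M_j(\mathbf t)|^2\prod_i\chi_1(t_i/T)\,d\mathbf t\\
&=\frac{K'}{2\pi}\int\hat\varphi(K's)\,\E|G_j(L,L',s)|^4\,ds .
\end{align*}
The second line follows by Fourier inversion, on writing $|M_j|^2$ as an average over two independent lengths. In the same way,
\[
\E|G_j(L,L',s)|^2\ll T^{-2}\iint|\CC_j|^2\lessapprox X^2/T
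\]
for every $s$. Together with Lemma \ref{lem:large}(c) this yields
\[
U_j\lessapprox\frac{X^4}TK'\int_{|s|\le1/K'}\bigl(K^{-2}+(T|s|)^{-1/3}\bigr)ds\lessapprox\frac{X^4}T\bigl(K^{-2}+X^{-1/3}\bigr)\ll\frac{X^{4-1/p}}T .
\]
Hence $\E|S^{\rm good}|^4\lessapprox X^{2p-1/(2p)}/T$.

Now fix $\alpha$ small enough in terms of $p$. Apply \eqref{eq:max} with $r=2$ to $S^{\rm bad}$ and with $r=4$ to $S^{\rm good}$. \qed

\subsection{Proof of Theorem \ref{thm:ae}}
The terms with $p\le3$ contribute $O(X^{3/2})$ to $R$, by the proof of Theorem \ref{thm:every}. This is acceptable since $d\ge5$. For $4\le p\le d-1$, use \eqref{eq:red} with $Y=X^d$ and Proposition \ref{prop:ae}. Integrating over a compact set of parameters $a$, we get for some $\delta>0$
\[
\int\sup_{X\le\sigma\le2X}R(\sigma)^2\,da\ll X^{d-1-3\delta},\qquad
\int\frac1X\int_X^{2X}R(\sigma)^2\,d\sigma\,da\ll X^{d-2+\eps}.
\]
Apply Chebyshev's inequality and the Borel--Cantelli lemma along $X=2^n$. \qed

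\section{Lower bounds for the remainder}\label{sec:lower}

By scaling, $R$ depends only on the vector $L=\sigma a$. Take $Y=X^{3d+1}$. Lemmas \ref{lem:sep} and \ref{lem:smooth} give
\begin{equation}\label{eq:exact}
R=\sum_{I\ne\emptyset,\,q}c_{I,q}J_p(L_I,q)+O(1+\mathcal N),
\end{equation}
where $\mathcal N$ counts the triples $(I,q,m)$ with $|\sum_{j\in I}z_{m_j}(L_j)-q|\le X^{-3d}$. Differentiating the equation for $x_m$ gives
\begin{equation}\label{eq:dz}
\del_Lz_m=-\frac{2z_m}{L-(1+z_m)^{-1}} .
\end{equation}
So each of the $O(X^{d-1})$ possible triples occurs on a set of relative measure $O(X^{-3d})$, both in $\sigma$ and in $L$. The integral of $\mathcal N$ over $\sigma$, or over $L$, is therefore $O(X^{-d})$.

\subsection{Proof of Theorem \ref{thm:lower}(i)}
Let $a_*=\min a_j$, and let $\psi\in C_c^\infty(1,2)$ be a probability density. Integrate \eqref{eq:exact} against $X^{-1}\psi(\sigma/X)e^{4ia_*\sigma}$. The error term contributes $O(1)$. The field $2t\del_t+\sigma\del_\sigma$ maps the phase $4a_*\sigma-qt$ to $4a_*\sigma-2qt$. By \eqref{eq:scale} and integration by parts along this field, only positive $t\asymp X$ contribute.

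In that range the sums in Lemma \ref{lem:dual} have $O(1)$ terms, and $(t/L_j)\gamma$ joins the amplitude. With $t=\sigma s$, the phase is $\sigma f(s)$, where
\[
f(s)=4a_*-qs-\frac4s\sum_{j\in I}l_j^2a_j^2 .
\]
A term is negligible unless $f$ and $f'$ have a common zero, that is, unless $q\sum l_j^2a_j^2=a_*^2$. Then $q=1$, and $l$ has a single nonzero entry $l_j=\pm1$, with $a_j=a_*$. In this case $f(s)=-(s-2a_*)^2/s$, and $(t/L_j)\gamma=\pi+O(1/X)$ at $s=2a_*$.

By stationary phase in $s$, such a term equals $(c+o(1))X^{(p-1)/2}$, where $c\ne0$ has an argument depending only on $p$ and $d$. The terms with $p=d-1$ dominate and cannot cancel. So the integral has modulus $\gg X^{(d-2)/2}$. Adding a polynomial to $R$ changes it negligibly. \qed

\subsection{Proof of Theorem \ref{thm:lower}(ii)}
Fix $a$ with rational coordinates, and fix a small $\eps>0$. We construct a test function of $L$ with bounded $L^1$ norm, supported in $L=Xa+O(X^{1/2})$, whose integral against $R$ has modulus $\gg X^{3d/4-3-d\eps}$.

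\subsubsection*{The test function}
Choose $t_0$, a fixed multiple of $X^2$, such that $t_0\pi^2/(2a_jX)^2$ is a positive integer multiple of $2\pi$ for every $j$. Put $M=X^{3/4-\eps}$ and $\Xi=M^2/X$. Take a nonzero even $\psi\in C_c^\infty(\R)$ with $\hat\psi\ge0$ and $\hat\psi(0)=0$, and set
\[
\psi_j(L)=\Xi\,\psi\bigl(\Xi(L-1-a_jX)\bigr),\qquad2\le j\le d-1 .
\]
Choose an integer $m_0$ with $L_*=\frac\pi4+\frac{\pi m_0}2=a_1X+O(1)$, so that $z_{m_0}(L_*)=1$. Set
\[
\psi_1(L)=X^{1/2}\chi_0\bigl(X^{-1/2}(L-L_*)\bigr)\,|\del_Lz_{m_0}(L)|\,e^{-it_0z_{m_0}(L)} .
\]
Let $\psi_d$ be the indicator function of $[a_dX,a_dX+1]$. The test function is $\prod_j\psi_j(L_j)$.

The integrals of $\psi_1,\dots,\psi_{d-1}$ are zero or negligible. So in \eqref{eq:exact} only $I=\{1,\dots,d-1\}$ and $q=1$ survive. Up to a constant factor and an error $O(1)$, we obtain
\begin{equation}\label{eq:test}
\int\kappa(t)e^{-it}\prod_{j=1}^{d-1}\vartheta_j(t)\,\frac{dt}t,\qquad\vartheta_j(t)=\int\theta(t,L)\psi_j(L)\,dL .
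\end{equation}

\subsubsection*{Localisation}
By \eqref{eq:dz} and non-stationary phase, $\vartheta_1(t)$ is negligible unless $t\gg X^2$. For such $t$ we have $|t\del_Lz_m|/\Xi\gg(m/M)^2$. So for $j\ge2$ we may truncate $\vartheta_j$ to the terms $|m|\le X^{\eps/2}M$, and we keep the same notation. These terms have $z_m\ll X^{-1/2-\eps}$. Hence
\[
F(E)=\int\kappa(t)e^{-itE}\prod_{j=2}^{d-1}\vartheta_j(t)\,\frac{dt}t
\]
is negligible, also in $L^1$, on $|E|\ge X^{-1/2-\eps/2}$. Now \eqref{eq:test} becomes
\begin{equation}\label{eq:test2}
\sum_m\int\psi_1(L)\,w(x_m)\,F\bigl(1-z_m(L)\bigr)\,dL .
\end{equation}
The terms $\pm m$ are equal, and for $m\ge0$ only those with $|m-m_0|\ll X^{1/2}$ matter.

\subsubsection*{The resonant term}
For $m=m_0$, use $z_{m_0}$ as the variable of integration. The cutoff $\chi_0$ equals $1$ wherever $F$ is not negligible. By Fourier inversion, the term equals
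\[
2\pi X^{1/2}e^{-it_0}\frac{\kappa(t_0)}{t_0}\prod_{j=2}^{d-1}\vartheta_j(t_0)
\]
up to a negligible error. Since $A(x)=x+O(x^3)$,
\begin{equation}\label{eq:quartic}
z_m(L)=\frac{\pi^2m^2}{4(L-1)^2}+O\Bigl(\frac{m^4}{X^5}\Bigr),
\end{equation}
and this may be differentiated in $m$. For $L=1+a_jX+s/\Xi$ with $s$ bounded, and $|m|\le X^{\eps/2}M$, it gives
\[
t_0z_m(L)\equiv-c_j(m/M)^2s+O(X^{-2\eps})\pmod{2\pi}
\]
with a constant $c_j>0$. Hence $\vartheta_j(t_0)=\sum_m\hat\psi(c_jm^2/M^2)+o(M)$, which has modulus $\asymp M$. The resonant term thus has modulus
\[
\asymp X^{-3/2}M^{d-2}=X^{3d/4-3-(d-2)\eps}.
\]

\subsubsection*{The other terms}
Let $0<|m-m_0|\ll X^{1/2}$, and integrate in $L$ before $t$. The $L$-derivative of the phase is
\[
(t-t_0)\del_Lz_m+t_0\del_L(z_m-z_{m_0}).
\]
By \eqref{eq:dz} these summands have sizes $|t-t_0|/X$ and $|m-m_0|$. So only $X\ll|t-t_0|\ll X^{3/2}$ contributes.

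For such $t$ and $j\ge2$, subtract $t_0\pi^2n^2/(2a_jX)^2\in2\pi\Z$ from the phase $tz_n(L)$ in $\vartheta_j$. By \eqref{eq:quartic}, the second $n$-derivative of the difference is
\[
\frac{\pi^2(t-t_0)}{2(a_jX)^2}+O(M^{-2}),
\]
whose size lies between multiples of $X^{-1}$ and $X^{-1/2}$. By \eqref{eq:d2}, $\vartheta_j(t)\ll X^{1/2}$. So these terms contribute to \eqref{eq:test2} at most a multiple of
\[
X^{1/2}\cdot X^{3/2}\cdot X^{-2}\cdot X^{(d-2)/2}=X^{(d-2)/2}.
\]
For $d\ge9$ and small $\eps$, the resonant term dominates.

\subsubsection*{Baire category}
Fix $\tau<\frac{3d}4-3$. We have shown that, for large $X$, the inequality $|R|>X^\tau$ holds on a set of $L=Xa+O(X^{1/2})$ of positive measure. By continuity of the Robin eigenvalues, $R$ is continuous at $L$ unless $1$ is a Steklov eigenvalue of the cuboid with parameters $L$. This exceptional set meets each ray in a countable set, so it is null. Hence, for each $n$, the set of parameters for which $|R(\sigma)|>\sigma^\tau$ for some $\sigma>n$ has dense interior. Intersect these interiors over $n$ and over rational $\tau<\frac{3d}4-3$. \qed

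\appendix

\section{A counting lemma}\label{app:count}

\begin{lem}\label{lem:count}
Let $K\gg1$, $0\le U\ll K$ and $UK^{-1/2}\le D\ll K^{3/4}$. Let $F(l)=l^2+Uf(l/K)$, with $f$ bounded in $C^2(\R)$. The number of integer solutions $|l_i|\ll K$ of
\[
|F(l_1)+F(l_2)-F(l_3)-F(l_4)|\le D
\]
is $O(K^{2+\eps}(K^{1/4}+D))$.
\end{lem}

\begin{proof}
Put $u=(l_1-l_3,l_4-l_2)$, $v=(l_1+l_3,l_4+l_2)$ and $\langle u,v\rangle=u_1v_1-u_2v_2$. The inequality reads $|\langle u,v\rangle+U\tilde f(u/K,v/K)|\le D$, with $\tilde f$ bounded in $C^2$.

Let $H=K^{3/4}$ and $M=K^{1/4}$. Divide the $(u,v)$-space into cubes of side $H$, indexed by $(i,j)\in\Z^2\times\Z^2$ with $|i|,|j|\ll M$. A cube containing a solution has $|\langle i,j\rangle|\ll M$. For given $i$ there are $O(M^2/(1+|i|))$ such cubes, and so $O(M^3)$ in all. On each, the perturbation is affine up to $O(UM^{-2})=O(D)$. Let $\ell$ be its linear part in $v$; it has bounded coefficients.

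In each cube select one solution $(u,v)$ for every $u$ that occurs. This accounts for $O(M^3H^2)=O(K^{9/4})$ solutions. Any other solution is $(u,v+v')$, with
\[
0<|v'|\ll H,\qquad|\langle u,v'\rangle+\ell(v')|\ll D .
\]
For fixed $v'$, this puts $u$ within $O(H)$ of a fixed line through the origin, which leaves $O(M^{2+\eps})$ cubes. In one cube, the difference $u'$ of two admissible values of $u$ satisfies $|u'|\ll H$ and $|\langle u',v'\rangle|\ll D$. By the divisor bound there are $O(H^{2+\eps}(1+D))$ such pairs $(u',v')$. Since $MH=K$, the lemma follows.
\end{proof}

\section{The constants $C_k$}\label{app:const}

\begin{lem}\label{lem:const}
The difference $\sum_{I,q}c_{I,q}V_p(L_I,q)-W(\sigma)$ is a constant depending only on $d$.
\end{lem}

\begin{proof}
Let $\lambda$ and $\mu$ be the images of $dx/\pi$ and $A'(x)\,dx/\pi$ under $x\mapsto x^2$, $x\in\R$. Put $\nu=2\delta_{-1}-\frac12\delta_0-\mu$. Comparing with \eqref{eq:measure}, the sum in the lemma is the mass of $(-\infty,0)$ under the convolution of the measures $\sigma a_j\lambda+\nu$. The Laplace transform of $\lambda$ at $s$ is $(\pi s)^{-1/2}$. Consider the entire function
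\[
\mathcal E(u)=\frac2{\sqrt\pi}\int_0^\infty e^{-r^2+2ur}dr=\sum_{j\ge0}\frac{u^j}{\Gamma(1+j/2)},\qquad\mathcal E(u)+\mathcal E(-u)=2e^{u^2}.
\]
For $s=u^2$ with $|\arg u|<\pi/4$, the Laplace transform of $\mu$ is $e^{u^2}\operatorname{erfc}u=\mathcal E(-u)$. So that of $\nu$ is $\mathcal E(u)-\frac12$. For $n=d-k\ge1$, Laplace inversion gives
\[
(\lambda^{*n}*\nu^{*k})\bigl((-\infty,0)\bigr)=\frac{2\pi^{-n/2}}{2\pi i}\int\Bigl(\mathcal E(u)-\frac12\Bigr)^k\frac{du}{u^{n+1}},
\]
where the integral runs over the right branch of the hyperbola $\operatorname{Re}u^2=1$.

We have $|\mathcal E|\le1$ for $\operatorname{Re}u\le0$. By the functional equation, $\mathcal E$ is bounded everywhere to the left of the contour. Close the contour on that side and use $\omega_j=\pi^{j/2}/\Gamma(1+j/2)$. The residue at $0$ gives the value
\[
2^{1-k}\pi^{-n}\,[u^n]\Bigl(1+2\sum_{j\ge1}\omega_ju^j\Bigr)^k=2^dC_k .
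\]
In the convolution this number is multiplied by
\[
\sigma^n\sum_{|I|=n}\prod_{j\in I}a_j=2^{-d}\Vol_n(\del^k\Omega)\,\sigma^n .
\]
The remaining term, $n=0$, is the constant.
\end{proof}

\end{document}
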